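\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\db}{db}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\ptens}[1]{\mathbin{\widehat\otimes_{#1}}}
\newcommand*{\wh}{\widehat}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Z}{\mathbb Z}
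\newcommand*{\A}{\mathscr A}
\newcommand*{\cO}{\mathscr O}
\newcommand*{\cL}{\mathscr L}
\newcommand*{\M}{\mathscr M}
\newcommand*{\F}{\mathscr F}
\newcommand*{\G}{\mathscr G}
\newcommand*{\LCS}{\mathbf{LCS}}
\newcommand*{\fg}{\mathfrak g}
\newcommand*{\fa}{\mathfrak a}
\newcommand*{\fb}{\mathfrak b}
\newcommand*{\fn}{\mathfrak n}
\newcommand*{\fp}{\mathfrak p}
\newcommand*{\fl}{\mathfrak l}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\lar}{\leftarrow}

\begin{document}
\title[Weighted completions of enveloping algebras]{A first-order criterion
for stable flatness of weighted completions of universal enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a finite-dimensional complex Lie algebra with simply connected
group $G$. Each system of growth conditions on $G$ compatible with the group
law defines a Hopf algebra completion $H$ of $U(\fg)$. We prove that such a
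completion $H\supset U(\fg)$ is stably flat over $U(\fg)$ if and only if $\fg$
is solvable and derivations of $U(\fg)$ extend to $H$. For countable systems
the second condition can be replaced by $H^1(\fg,H')=0$. The theorems of
Pirkovskii and Aristov on Arens-Michael envelopes correspond to one particular
system. Other systems give the stable flatness of smooth, Gevrey and
real-analytic envelopes of triangular Lie algebras. For completions defined by a
sequence of submultiplicative weights we obtain a complete criterion without
assuming that $U(\fg)$ embeds in $H$. We also prove a version for algebras of
analytic functionals on nonsolvable groups.
\end{abstract}
\maketitle

A functional calculus for a tuple of noncommuting operators is an extension of
a representation of a finitely generated algebra $A$ to a topological algebra
$B$, whose elements play the role of functions. In Taylor's approach \cite{T},
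spectra are defined by derived functors, and so the passage from $A$ to $B$
should leave these functors unchanged. A homomorphism $A\to B$ with this
property is called a {\em localization}, or a {\em homological epimorphism},
and $B$ is then said to be {\em stably flat} over $A$. Different classes of
operators call for different algebras $B$. Entire functions can be applied to
all bounded operators, whereas smooth functions require a bound on the growth
of $\|e^{itT}\|$. One would therefore like to know which growth conditions lead
to stably flat algebras. We answer this question for the universal enveloping
algebra $U(\fg)$ of a finite-dimensional complex Lie algebra.

Most of the earlier work concerns the Arens-Michael envelope $\wh U(\fg)$, the
completion of $U(\fg)$ with respect to all submultiplicative seminorms. Taylor
\cite{T} showed that it is stably flat for abelian $\fg$ and is not for
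semisimple $\fg$. Dosiev \cite{Do} treated two-step nilpotent algebras.
Pirkovskii \cite{P1} proved stable flatness for all positively graded $\fg$,
and studied several other completions. In particular, he showed that the
algebra $\A(G)$ of analytic functionals on the simply connected group $G$ of
$\fg$ is stably flat exactly for solvable $\fg$. In \cite{P2} he proved that
solvability is necessary for $\wh U(\fg)$ as well. Aristov established
sufficiency, first for nilpotent algebras \cite{Ar_nilp} and then in general
\cite{Ar_solv}.

The strongest previous result known to us is in \cite{Ar_func}. There Aristov
considers the completions $\A_{\omega^\infty}(G)$ of $\A(G)$ associated with
submultiplicative weights $\omega$ on a connected group $G$. He proves that
they are stably flat over $\A(G)$ for a special family of maximal weights,
which includes those defining the Arens-Michael envelope and the envelope with
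respect to Banach PI-algebras. The proof rests on an explicit decomposition of
these algebras into iterated analytic smash products. Question~1.1 of
\cite{Ar_func} asks for general conditions under which a weight is localizing.

Here we allow an arbitrary system $\Omega$ of weights on $G$ compatible with
the group law. The weights need not be maximal or submultiplicative. Each such
system defines a Hopf algebra completion $H=\A_\Omega(G)$ of $U(\fg)$. Among
these completions are
\begin{itemize}
\item the algebra $\A(G)$ and the Arens-Michael envelope $\wh U(\fg)$;
\item the algebras $\A_{\omega^\infty}(G)$, for all asymptotically symmetric
submultiplicative weights $\omega$;
\item the complexification of Aristov's algebra of noncommutative smooth
functions \cite{Ar_smooth} attached to a triangular real Lie algebra, and its
Gevrey and real-analytic counterparts.
\end{itemize}
Our main result (Theorem~\ref{thm:main}) says that {\em a completion
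$H=\A_\Omega(G)$ containing $U(\fg)$ is stably flat over $U(\fg)$ if and only
if $\fg$ is solvable and every derivation from $U(\fg)$ to an $H$-bimodule
extends to $H$}. The second condition may be replaced by an elementary one:
the growth class $\Omega$ is preserved under taking primitives. Thus a
condition in degree one controls all homological degrees. For $\wh U(\fg)$
this condition takes a few lines to check, so that the theorems of \cite{P1,
Ar_nilp,Ar_solv} on Arens-Michael envelopes follow without any description of
the envelope. The same check applies to the algebras in the last item of the
list, whose stable flatness appears to be new for nonabelian $\fg$.

For the algebras $\A_{\omega^\infty}(G)$ we also remove the assumption that
$U(\fg)$ embeds in $H$, at the price of one more condition, which is
finite-dimensional (Theorem~\ref{thm:submult}). In particular, on a simply
connected solvable group we determine all asymptotically symmetric
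submultiplicative weights for which $\A(G)\to\A_{\omega^\infty}(G)$ is a
localization.

As in \cite{P1}, we deduce stable flatness from a Poincar\'e lemma; a related
use of combings of discrete groups is due to Meyer \cite{Me}. The difficulty is
to contract $G$ holomorphically without leaving a growth class about which
almost nothing is known. We do this in three steps. First, we deform the
identity of $G$ into a map with values in a nilpotent subgroup, using only
group words, which respect every system of weights. Second, H\"ormander's
$L^2$-estimates turn the condition on primitives into the existence of paths
along which the weights stay small. Third, Brouwer's theorem and Malcev's
theory replace these paths by one-parameter subgroups.

The extension property for derivations is known to imply stable flatness for
epimorphisms out of quasi-free algebras \cite{P3}, which covers the case
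$\dim\fg=1$. It is also a tool in the inductive proof of \cite{Ar_solv}.
A degree-one criterion for Stein algebras is given in \cite{AP}.

Here is the plan. Section~1 introduces weighted completions. In Section~2 we
express stable flatness in terms of differential forms and find two necessary
conditions. Section~3 contains the construction of the contraction, and
Section~4 the criteria. In Section~5 we apply them to envelopes defined by
classes of Banach representations. Section~6 deals with nonsolvable groups.
The last section gives examples showing that the conditions cannot be omitted,
and two open problems.

\section{Preliminaries}

Algebras are complex and unital, Lie algebras are finite-dimensional, and
simply connected groups are connected. The letter $C$ denotes positive
constants that may change from line to line.

\subsection{Localizations}
Our terminology is that of \cite{P1}. Let $\LCS$ be the category of complete
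Hausdorff locally convex spaces, $\cL(E,F)$ the space of continuous linear
maps, and $\Ptens$ the completed projective tensor product. Algebras, modules
and Hopf algebras in $(\LCS,\Ptens)$ are called $\Ptens$-algebras,
$\Ptens$-modules and Hopf $\Ptens$-algebras. The algebra $U(\fg)$ carries the
finest locally convex topology. A complex in $\LCS$ {\em splits} if it has a
continuous linear contracting homotopy; resolutions are required to split. A
homomorphism $A\to B$ is a {\em localization} if
$B\ptens A(\,\cdot\,)\ptens A B$ sends a projective bimodule resolution of $A$
to a projective bimodule resolution of $B$.

\begin{prop}[{\cite[Propositions 3.1, 3.7 and Lemma 3.8]{P1}}]
\label{prop:test}
Let $A\to H$ be a homomorphism with dense range between Hopf $\Ptens$-algebras
with invertible antipodes, and let $P_\bullet$ be a projective resolution of
the trivial left $A$-module $\CC$. Then $A\to H$ is a localization if and only
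if the complex $0\lar\CC\lar H\ptens A P_\bullet$ splits.
\end{prop}

For a homomorphism $\theta\colon U(\fg)\to H$ we use the Koszul resolution.
The complex to be tested is then
\begin{equation}
\label{CE}
0\lar\CC\xleftarrow{\eps}C_\bullet(\fg,H),\qquad
C_q(\fg,H)=H\otimes\textstyle\bigwedge^q\fg,
\end{equation}
the Chevalley-Eilenberg complex of the right action $a\cdot X=a\theta(X)$.

\subsection{Weighted completions}
Let $G$ be a connected complex Lie group with Lie algebra $\fg$. We view
elements of $\fg$ as left-invariant vector fields. Fix a Hermitian norm on
$\fg$. Vectors and covectors on $G$ and on its subgroups are measured in the
corresponding left-invariant metric. The strong dual $\A(G)$ of $\cO(G)$ is a
Hopf $\Ptens$-algebra under convolution. Both the span of the point evaluations
$\delta_g$ and the image of the canonical Hopf homomorphism $U(\fg)\to\A(G)$
are dense in it (see \cite[Section 8]{P1}).

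A {\em weight} on $G$ is a locally bounded function
$\omega\colon G\to[1,\infty)$. It is {\em submultiplicative} if
$\omega(gh)\le\omega(g)\omega(h)$ for all $g,h$.

\begin{definition}
Let $\Omega$ be a nonempty set of weights on $G$. A function
$u\colon G\to[0,\infty)$ is {\em moderate} if $u\le C\omega$ for some $C>0$ and
$\omega\in\Omega$. We call $\Omega$ a {\em weight system} if
\begin{itemize}
\item[(W1)] the product of any two weights in $\Omega$ is moderate;
\item[(W2)] for each $\omega\in\Omega$ there is a moderate $u$ such that
$\omega(gh^{-1})\le u(g)u(h)$ for all $g,h\in G$.
\end{itemize}
A map $F\colon G\to E$, where $E\in\LCS$, is {\em moderate} if $p\circ F$ is
moderate for every continuous seminorm $p$ on $E$.
\end{definition}

For a weight system, sums and products of moderate functions are moderate.
Iterating (W2), we find for each $\omega_0\in\Omega$ and each $\ell$ a weight
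$\omega\in\Omega$ such that
\begin{equation}
\label{words}
\omega_0(g_1^{\pm1}\cdots g_\ell^{\pm1})\le C\omega(g_1)\cdots\omega(g_\ell)
\qquad(g_1,\ldots,g_\ell\in G).
\end{equation}
Given a weight $\omega$, put
$$
\F_\omega=\{f\in\cO(G):|f|\le\omega\},\qquad
\|a\|_\omega=\sup_{f\in\F_\omega}|\langle a,f\rangle|\quad(a\in\A(G)).
$$
This seminorm is continuous, because $\F_\omega$ is bounded in $\cO(G)$.

\begin{definition}
For a weight system $\Omega$, the {\em weighted completion} $\A_\Omega(G)$ is
the Hausdorff completion of $\A(G)$ with respect to the seminorms
$\|\cdot\|_\omega$, $\omega\in\Omega$.
\end{definition}

From now on $\Omega$ is a weight system, $H=\A_\Omega(G)$, and
$\theta\colon U(\fg)\to H$ is the canonical map. We keep the notation
$\delta_g$ for the image of $\delta_g$ in $H$.

\begin{example}
The set of all weights is a weight system, and its completion is $\A(G)$. If
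$\omega$ is submultiplicative and {\em asymptotically symmetric}, i.e.,
$\omega(g^{-1})\le C\omega(g)^k$ for some $C$ and $k$, then
$\{\omega^n:n\ge1\}$ is a weight system. By the bipolar theorem, its completion
is the algebra $\A_{\omega^\infty}(G)$ of \cite{Ar_func}. For submultiplicative
weights the seminorms $\|\cdot\|_\omega$ go back to Akbarov \cite{Ak}.
\end{example}

\begin{lemma}
\label{lemma:univ}
For each $E\in\LCS$, the formula $F(g)=T(\delta_g)$ gives a bijection between
the maps $T\in\cL(H,E)$ and the moderate holomorphic maps $F\colon G\to E$. If
$p$ is a continuous seminorm on $E$ and $p\circ F\le\omega\in\Omega$, then
$p(Ta)\le\|a\|_\omega$.
\end{lemma}
\begin{proof}
The same formula identifies $\cL(\A(G),E)$ with
$\cO(G)\Ptens E=\cO(G,E)$ (see \cite[Chap.~II]{Gr}). Suppose that
$p\circ F\le\omega$. If $\xi\in E'$ and $|\xi|\le p$, then
$\xi\circ F\in\F_\omega$, whence
$|\xi(Ta)|=|\langle a,\xi\circ F\rangle|\le\|a\|_\omega$. This proves the
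estimate, and shows that $T$ extends to $H$ when $F$ is moderate. The converse
follows from $\|\delta_g\|_\omega\le\omega(g)$.
\end{proof}

\begin{prop}
\label{prop:Hopf}
The operations of $\A(G)$ extend to $H$ and make it a Hopf $\Ptens$-algebra
with involutive antipode. The map $\theta$ is a Hopf homomorphism with dense
range. If $\omega$ is submultiplicative, then so is $\|\cdot\|_\omega$.
\end{prop}
\begin{proof}
Let $\omega(gh)\le u(g)u(h)$ for a weight $u$, and let $f\in\F_\omega$. For
each $g$ the function $f(g\,\cdot\,)$ lies in $u(g)\F_u$. Hence
$g\mapsto\langle b,f(g\,\cdot\,)\rangle$ lies in $\|b\|_u\F_u$, and so
$\|a*b\|_\omega\le\|a\|_u\|b\|_u$. This gives the continuity of the product and
the last assertion. The maps $g\mapsto\delta_g\otimes\delta_g\in H\Ptens H$,
$g\mapsto\delta_{g^{-1}}\in H$ and $g\mapsto1$ are holomorphic and moderate. By
Lemma~\ref{lemma:univ}, the comultiplication, the antipode and the counit
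extend to $H$. All the required identities hold by density.
\end{proof}

\begin{lemma}
\label{lemma:Ad}
If $\theta$ is injective on $\fg$, then $\Ad\colon G\to\End\fg$ is moderate.
\end{lemma}
\begin{proof}
For some $\omega\in\Omega$ the seminorm $\|\theta(\cdot)\|_\omega$ is a norm on
$\fg$. Now use the identity
$\theta(\Ad(g)X)=\delta_g\theta(X)\delta_{g^{-1}}$ and the joint continuity of
the product.
\end{proof}

\subsection{Stability under integration}
For a weight $\omega$ on $G$ we set
$$
I_\omega(g)=\sup\bigl\{|f(g)-f(e)|: f\in\cO(G),\ |df|\le\omega\bigr\}.
$$
Integration along paths shows that $I_\omega$ is locally bounded. We write
$I^G_\omega$ when the group has to be specified.

\begin{definition}
A weight system $\Omega$ is {\em stable under integration} if $I_\omega$ is
moderate for each $\omega\in\Omega$. It is {\em regular} if each
$\omega\in\Omega$ is continuous and $\log\omega$ is plurisubharmonic.
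\end{definition}

\begin{lemma}
\label{lemma:reg}
Put $\omega^\flat(g)=\|\delta_g\|_\omega$. Then
$\Omega^\flat=\{\omega^\flat:\omega\in\Omega\}$ is a regular weight system with
the same completion and the same moderate holomorphic maps as $\Omega$. If
$\Omega$ is stable under integration, then so is $\Omega^\flat$.
\end{lemma}
\begin{proof}
We have $1\le\omega^\flat\le\omega$ and $\F_{\omega^\flat}=\F_\omega$. Since
$g\mapsto\delta_g$ is holomorphic, $\omega^\flat$ is continuous and
$\log\omega^\flat$ is plurisubharmonic. If $\omega_1\omega_2\le C\omega$, then
$\F_{\omega_1}\F_{\omega_2}\subset C\F_\omega$, which gives (W1) for
$\Omega^\flat$. Condition (W2) follows from the continuity of the product and
the antipode of $H$. The seminorms are unchanged, so the completions coincide,
and so do the moderate holomorphic maps by Lemma~\ref{lemma:univ}. Finally,
suppose that $I_\omega\le C\omega_1$. If $|df|\le\omega^\flat$, then
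$f-f(e)\in C\F_{\omega_1}$. Hence $I_{\omega^\flat}\le C\omega_1^\flat$.
\end{proof}

By Lemma~\ref{lemma:univ}, $H'$ is the space of moderate holomorphic functions
on $G$. The algebra $\fg$ acts on it by left-invariant vector fields.

\begin{lemma}
\label{lemma:H1}
Let $G$ be simply connected and $\Omega$ countable. Then $\Omega$ is stable
under integration if and only if $H^1(\fg,H')=0$.
\end{lemma}
\begin{proof}
Every closed holomorphic $1$-form on $G$ has a primitive. So $H^1(\fg,H')=0$
means that $f\in\cO(G)$ is moderate whenever $|df|$ is. This clearly follows
from stability under integration. Conversely, assume this property and fix
$\omega\in\Omega$. The functions $f\in\cO(G)$ with $f(e)=0$ and
$\sup|df|/\omega<\infty$ form a Banach space. It is the union of the countably
many closed absolutely convex sets $\{f:|f|\le n\omega_1\}$, where $n\ge1$ and
$\omega_1\in\Omega$. By Baire's theorem one of them contains a ball about $0$,
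and so $I_\omega$ is moderate.
\end{proof}

\section{Differential forms of moderate growth}

For $E\in\LCS$, let $\M^q(E)$ be the space of holomorphic $E$-valued $q$-forms
$\alpha$ on $G$ such that $\alpha(X_1,\ldots,X_q)$ is moderate for all
$X_i\in\fg$. If $F(g)=T(\delta_g)$, then $(XF)(g)=T(\delta_g\theta(X))$.
Comparing the Chevalley-Eilenberg differential with the usual formula for the
exterior derivative, we obtain from Lemma~\ref{lemma:univ} an isomorphism of
complexes
\begin{equation}
\label{forms}
\cL\bigl(C_\bullet(\fg,H),E\bigr)\cong\M^\bullet(E),
\end{equation}
natural in $E$. The counit corresponds to the inclusion of the constants in
$\M^0(E)$.

\subsection{Two necessary conditions}
The first argument adapts the proof of \cite[Theorem 8.3]{P1}.

\begin{lemma}
\label{lemma:solv}
If $G$ is simply connected and $H$ is stably flat over $U(\fg)$, then $\fg$ is
solvable.
\end{lemma}
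\begin{proof}
Otherwise $G=R\rtimes S$ with $S$ semisimple and nontrivial. Pull back to $G$ a
nonzero left-invariant holomorphic form of top degree on $S$. The resulting
form is closed and left-invariant, so it lies in $\M^{\dim S}(\CC)$. Its
integral over a compact real form of $S$ is nonzero, so it is not exact. By
\eqref{forms}, the complex \eqref{CE} does not split.
\end{proof}

We say that {\em derivations extend to $H$} if every derivation from $U(\fg)$
to an $H$-$\Ptens$-bimodule $M$ has the form $D\theta$ for a continuous
derivation $D\colon H\to M$. Since $\theta$ has dense range, this is Property
(UDE) of \cite{Ar_solv}.

\begin{lemma}
\label{lemma:der}
If $H$ is stably flat over $U(\fg)$, then derivations extend to $H$. If
derivations extend to $H$, then $\Omega$ is stable under integration.
\end{lemma}
\begin{proof}
A localization induces isomorphisms in Hochschild cohomology
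\cite[Proposition 1.7]{T}. As inner derivations always extend, the isomorphism
in degree $1$ gives the first assertion.

For the second, let $M$ be the Hausdorff completion of the cokernel of
$d\colon C_2(\fg,H)\to C_1(\fg,H)$. This is a left $H$-$\Ptens$-module, and we
let $H$ act on the right through $\eps$. Write $[y]$ for the class in $M$ of
$y\in C_1(\fg,H)$. Since
$$
d(1\otimes X\wedge Y)=\theta(X)\otimes Y-\theta(Y)\otimes X-1\otimes[X,Y],
$$
the map $X\mapsto[1\otimes X]$ is a $1$-cocycle on $\fg$. It therefore defines
a derivation $U(\fg)\to M$. Let $D\colon H\to M$ be its extension, and put
$c(g)=D(\delta_g)$. Then $c$ is holomorphic and moderate, $c(e)=0$, and
$$
(Xc)(g)=D(\delta_g\theta(X))=[\delta_g\otimes X].
$$
Fix $\omega\in\Omega$. If $|df|\le\omega$, then by \eqref{forms} the closed
form $df$ defines a functional $T_f$ on $M$ with
$$
T_f[\delta_g\otimes X]=(Xf)(g),\qquad |T_f[a\otimes X]|\le\|a\|_\omega|X|.
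$$
Hence $p=\sup_f|T_f|$ is a continuous seminorm on $M$. The functions
$T_f\circ c$ and $f-f(e)$ have the same differential and vanish at $e$, so they
are equal. Thus $I_\omega\le p\circ c$, and $I_\omega$ is moderate.
\end{proof}

\subsection{Controlled homotopies}

\begin{definition}
A holomorphic map $\Phi\colon\CC\times G\to G$ is {\em controlled} if the
functions
$$
g\mapsto\sup_{0\le t\le1}\omega(\Phi(t,g))\quad(\omega\in\Omega)
\qquad\text{and}\qquad
g\mapsto\sup_{0\le t\le1}\|d\Phi(t,g)\|
$$
are moderate. Here $d\Phi$ is the differential in both variables. Maps
$G\to G$ are regarded as maps independent of $t$. A {\em controlled
contraction} is a controlled map $\Theta$ with $\Theta(0,g)=e$ and
$\Theta(1,g)=g$ for all $g$.
\end{definition}

\begin{lemma}
\label{lemma:group}
If $\Ad$ is moderate, then the controlled maps form a group under pointwise
multiplication. It contains $(t,g)\mapsto g$ and $(t,g)\mapsto\exp tX$ for each
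$X\in\fg$.
\end{lemma}
\begin{proof}
The bounds on weights follow from \eqref{words}. The norm of $d\Phi$ is that of
the $\fg$-valued form $\Phi^{-1}d\Phi$, and
$$
(\Phi\Psi)^{-1}d(\Phi\Psi)=\Ad(\Psi^{-1})(\Phi^{-1}d\Phi)+\Psi^{-1}d\Psi,
\qquad
\Phi\,d(\Phi^{-1})=-\Ad(\Phi)(\Phi^{-1}d\Phi).
$$
It remains to note that $\|\Ad(g^{\pm1})\|\le C\omega(g)$ for some
$\omega\in\Omega$. The last assertion is evident.
\end{proof}

\begin{prop}
\label{prop:Poinc}
If $G$ has a controlled contraction, then $H$ is stably flat over $U(\fg)$.
\end{prop}
\begin{proof}
Let $\Theta$ be such a contraction. For $\alpha\in\M^q(E)$, $q\ge1$, put
$$
(h\alpha)_g(X_1,\ldots,X_{q-1})=\int_0^1\alpha_{\Theta(t,g)}
\bigl(d\Theta(\partial_t),d\Theta(X_1),\ldots,d\Theta(X_{q-1})\bigr)\,dt.
$$
The integral exists because $E$ is complete, and it is holomorphic in $g$. Each
continuous seminorm of the integrand is at most
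$C\omega(\Theta(t,g))\|d\Theta(t,g)\|^q$ for some $\omega\in\Omega$. Hence
$h\alpha\in\M^{q-1}(E)$. The homotopy formula for differential forms gives
$dh+hd=1$ in positive degrees and $h\,dF=F-F(e)$ in degree $0$. The maps $h$
and $F\mapsto F(e)$ are natural in $E$. By \eqref{forms} and the Yoneda lemma,
they are induced by a continuous contracting homotopy of \eqref{CE}. Now apply
Proposition~\ref{prop:test}.
\end{proof}

\section{Controlled contractions of solvable groups}

\subsection{Deformation into a nilpotent subgroup}
Passing to a nilpotent subgroup is a familiar device in the large-scale
geometry of solvable groups (see, e.g., \cite{Co}). For our purposes it has to
be done by group words.

\begin{lemma}
\label{lemma:step}
Let $P$ be a simply connected solvable complex Lie group whose Lie algebra
$\fp$ is not nilpotent. Then there are a closed connected complex subgroup
$P_1\subset P$ of codimension $1$ and an element $X\in\fp$ such that
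$$
g\exp(X)\,g^{-1}\exp(-X)\,g\in P_1\qquad\text{for all }g\in P.
$$
\end{lemma}
\begin{proof}
We first recall why $\fp$ maps onto the Lie algebra of the affine group of
$\CC$. Let $\mathfrak q$ be a nonnilpotent quotient of $\fp$ of least
dimension. By Lie's theorem it has a one-dimensional ideal $\CC Y$; write
$[Z,Y]=\mu(Z)Y$. Since $\mathfrak q/\CC Y$ is nilpotent and $\mathfrak q$ is
not, there is $Z_0$ with $\mu(Z_0)=1$. The generalized kernel $\mathfrak q_0$
of $\ad Z_0$ is a subalgebra that contains $Z_0$ and is complementary to
$\CC Y$. The required surjection is
$$
Z+bY\mapsto\begin{pmatrix}\mu(Z)&b\\0&0\end{pmatrix}
\qquad(Z\in\mathfrak q_0,\ b\in\CC).
$$

Integrating it, we obtain a transitive action of $P$ on $\CC$ by affine maps.
Choose $X$ so that $a=\exp X$ acts by $z\mapsto2z$. Let $g\in P$ and $b=g(0)$.
Then $a^{-1}g$ sends $0$ to $b/2$, while $gag^{-1}$ acts by $z\mapsto2z-b$.
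Therefore $gag^{-1}a^{-1}g$ fixes $0$. This element depends continuously on $g$
and equals $e$ for $g=e$. So we can take for $P_1$ the identity component of
the stabilizer of $0$.
\end{proof}

\begin{prop}
\label{prop:deform}
Let $G$ be simply connected and solvable, and let $\Ad$ be moderate. Then there
are a closed, simply connected, nilpotent complex subgroup $N\subset G$ and a
controlled map $\Phi$ such that
$$
\Phi(0,g)=g,\qquad\Phi(1,g)\in N\quad(g\in G),\qquad\Phi(1,e)=e.
$$
\end{prop}
\begin{proof}
Connected Lie subgroups of $G$ are closed and simply connected
\cite[Theorem 3.18.12]{Va}. Starting with $G_0=G$, apply Lemma~\ref{lemma:step}
until a nilpotent group is reached. This yields subgroups
$G_0\supset G_1\supset\cdots\supset G_k=N$ and elements $X_1,\ldots,X_k$. Put
$\Phi_0(t,g)=g$ and
$$
\Phi_j=\Phi_{j-1}\exp(tX_j)\,\Phi_{j-1}^{-1}\exp(-tX_j)\,\Phi_{j-1},
$$
the operations being pointwise. By induction, $\Phi_j(0,g)=g$,
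$\Phi_j(t,e)=e$ and $\Phi_j(1,g)\in G_j$. By Lemma~\ref{lemma:group},
$\Phi=\Phi_k$ is controlled.
\end{proof}

\subsection{Paths in sublevel sets of a weight}
\label{subsect:paths}
Let $N$ be a simply connected nilpotent complex Lie group with Lie algebra
$\fn$. Identify $N$ with $\fn\cong\CC^m$ by the exponential map, and put
$\kappa(x)=(1+|\log x|^2)^{1/2}$. The group law is polynomial and Lebesgue
measure is a Haar measure. The left-invariant frame and the coordinate frame
are expressed through each other with polynomial coefficients. Hence there is
$q$ such that the left-invariant and the Euclidean norms of vectors and
covectors at $x$ differ at most by a factor $C\kappa(x)^q$. Fix an integer
$p\ge0$ with $\int_N\kappa^{2q-2p}<\infty$. Let $V=\{x\in N:|\log x|\le1\}$,
and for a continuous real function $u$ on $N$ put
$u^V(x)=\max_{v\in V}u(xv)$.

We use H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} in the following form. If
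$\varphi$ is plurisubharmonic on $\CC^m$ and $\eta$ is a $\bar\partial$-closed
$(0,1)$-form with $\int|\eta|^2e^{-\varphi}<\infty$, then $\eta=\bar\partial u$
for a function $u$ satisfying
$$
\int|u|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int|\eta|^2e^{-\varphi}.
$$
The norms here are Euclidean.

\begin{lemma}
\label{lemma:paths}
Let $\omega$ be a continuous weight on $N$ with $\log\omega$ plurisubharmonic,
and put $\sigma=(\kappa^{p+2}\omega^V)^V$. There is a constant $C$ such that
each $x\in N$ can be joined to $e$ by a path on which
$$
\omega\le C\bigl(\sigma(x)+I^N_\sigma(x)\bigr).
$$
\end{lemma}
\begin{proof}
Let $x\in N$ and $R>\max\{\sigma(x),\sigma(e)\}$. The constants below do not
depend on $x$ or $R$. Since $\sigma\ge\omega^V$, the connected sets $xV$ and
$V$ lie in the open set $\{\omega<R\}$. Suppose that they lie in different
components, and let $W$ be the component containing $xV$. We shall bound $R$.

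Fix a smooth function $\phi\ge0$ with support in $V$ and integral $1$, and put
$$
\psi(y)=\int_N\mathbf 1_W(yv)\phi(v)\,dv=\int_W\phi(y^{-1}w)\,dw.
$$
Then $\psi$ is smooth, $0\le\psi\le1$, $\psi(x)=1$, $\psi(e)=0$, and
$|d\psi|\le C$ in the left-invariant metric. If $\omega^V(y)<R$, then $yV$ is
either contained in $W$ or disjoint from it, so that $\psi(y)\in\{0,1\}$. Thus
$\psi$ is locally constant on the open set $\{\omega^V<R\}$.

The function $\log\omega^V$ is a continuous supremum of plurisubharmonic
functions. Hence $\varphi=2\log(\kappa^p\omega^V)$ is plurisubharmonic. Since
$\omega^V\ge R$ wherever $d\psi\ne0$, the choice of $p$ gives
$\int|\bar\partial\psi|^2e^{-\varphi}\le CR^{-2}$ for the Euclidean norm. By
H\"ormander's theorem there is $u$ such that $f=\psi-u$ is holomorphic and
$$
\int_N|u|^2(\kappa^{p+2}\omega^V)^{-2}\le CR^{-2}.
$$
In particular, $\|u\|_{L^2(yV)}\le C\sigma(y)/R$ for all $y\in N$. The function
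$\psi-\psi(y)$ satisfies the same bound. Indeed, if $\sigma(y)<R$, then
$\omega^V<R$ on $yV$ and $\psi$ is constant there; if $\sigma(y)\ge R$, the
bound follows from $0\le\psi\le1$. Therefore
$\|f-\psi(y)\|_{L^2(yV)}\le C\sigma(y)/R$. The Cauchy estimates for the
holomorphic function $v\mapsto f(yv)-\psi(y)$ on $V$ now give
$$
|f(y)-\psi(y)|+|df|(y)\le C\sigma(y)/R\qquad(y\in N).
$$
It follows that $|f(x)-f(e)|\le CI^N_\sigma(x)/R$, and so
$$
1=\psi(x)-\psi(e)\le\frac CR\bigl(I^N_\sigma(x)+\sigma(x)+\sigma(e)\bigr).
$$
Since $\sigma\ge1$, this is impossible for $R=C_1(\sigma(x)+I^N_\sigma(x))$
with a sufficiently large constant $C_1$. For this $R$ the points $x$ and $e$
lie in one component of $\{\omega<R\}$, and the component is path connected.
\end{proof}

\subsection{Straightening a path}
Statements similar to the next one are known from the theory of periodic
metrics (cf.\ \cite{Bu}).

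\begin{lemma}
\label{lemma:Brouwer}
Let $Q$ be the image of a continuous path starting at $0$ in a real vector
space of dimension $n$. If $v\in Q$ and $0\le t\le1$, then $tv$ is a sum of
$2n(n+1)$ elements of $Q\cup(-Q)$.
\end{lemma}
\begin{proof}
Since $0\in Q$, we may assume that $Q$ spans the space. Choose
$v_1,\ldots,v_n\in Q$ with the largest absolute value of the determinant, and
let $|\cdot|$ be the maximum norm in this basis. By Cramer's rule, $Q$ lies in
the unit ball. Take paths $\gamma_i\colon[0,1]\to Q$ from $0$ to $v_i$, and
extend them to $\R$ by $\gamma_i(s+k)=\gamma_i(s)+kv_i$ for $k\in\Z$. Then
$|\gamma_i(s)-sv_i|\le2$ for all $s$. Hence the continuous map
$$
\sum_is_iv_i\mapsto tv-\sum_i\bigl(\gamma_i(s_i)-s_iv_i\bigr)
$$
takes the ball of radius $2n+1$ to itself. By Brouwer's theorem it has a fixed
point, i.e., $tv=\sum_i\gamma_i(s_i)$ with $|s_i|\le2n+1$. Each
$\gamma_i(s_i)$ is the sum of an element of $Q$ and at most $2n+1$ copies of
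$\pm v_i$.
\end{proof}

\begin{lemma}
\label{lemma:straight}
Let $N$ be a simply connected nilpotent Lie group. There is an integer $\ell$
with the following property. If $\gamma$ is a path in $N$ from $e$ to $x$ and
$0\le t\le1$, then $\exp(t\log x)=y_1^{\pm1}\cdots y_\ell^{\pm1}$ for some
points $y_i$ of $\gamma$.
\end{lemma}
\begin{proof}
Let $n=\dim_\R N$ and $r=2n(n+1)$. Consider the free nilpotent Lie algebra over
$\mathbb Q$ on generators $\xi_1,\ldots,\xi_r$, of the same class as $N$. With
the Campbell-Hausdorff product, it is the rational Malcev completion of the
group generated by the $\xi_i$. So each of its elements has a positive power in
that group \cite[Chap.~6]{Se}. Applying this to $\xi_1+\cdots+\xi_r$, we obtain
an integer $k\ge1$ and a group word $w$ such that
$$
\exp\bigl(k(Y_1+\cdots+Y_r)\bigr)=w(\exp Y_1,\ldots,\exp Y_r)
\qquad(Y_1,\ldots,Y_r\in\fn).
$$
(Such identities are used in \cite{BG} to compare product sets with sumsets.)
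By Lemma~\ref{lemma:Brouwer}, applied to the path $\log\gamma$, we can write
$(t/k)\log x=Y_1+\cdots+Y_r$, where each $\exp Y_i$ or its inverse lies on
$\gamma$. Take for $\ell$ the length of $w$.
\end{proof}

\subsection{The contraction}

\begin{theorem}
\label{thm:contr}
Let $G$ be simply connected and solvable. Let $\Omega$ be a regular weight
system which is stable under integration and for which $\Ad$ is moderate. Then
$G$ has a controlled contraction.
\end{theorem}
\begin{proof}
Take $N$ and $\Phi$ from Proposition~\ref{prop:deform}, and put
$\rho=\Phi(1,\cdot)\colon G\to N$. This map is controlled, and $\rho(e)=e$. We
use the notation of Subsection~\ref{subsect:paths}. Call a function $u\ge0$ on
$N$ {\em $\rho$-moderate} if $u\circ\rho$ is moderate. Restrictions of moderate
functions are $\rho$-moderate. Moreover,
\begin{equation}
\label{transfer}
\text{if a weight $\sigma$ on $N$ is $\rho$-moderate, then so is $I^N_\sigma$.}
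\end{equation}
Indeed, $(\sigma\circ\rho)\|d\rho\|\le C\omega$ for some $\omega\in\Omega$. If
$f\in\cO(N)$ and $|df|\le\sigma$, then $|d(f\circ\rho)|\le C\omega$. Hence
$I^N_\sigma\circ\rho\le CI^G_\omega$, and the right-hand side is moderate.

Next we show that $\kappa$ is $\rho$-moderate. Choose linear coordinates
$z_1,\ldots,z_m$ on $\fn$ adapted to the lower central series. For each
$X\in\fn$ the function $Xz_j$ is then a polynomial in $z_1,\ldots,z_{j-1}$. So
$|dz_j|\le\sigma_j$ for a weight of the form
$\sigma_j=C(1+|z_1|+\cdots+|z_{j-1}|)^k$, and hence $|z_j|\le I^N_{\sigma_j}$.
By \eqref{transfer} and induction on $j$, all the $|z_j|$ are $\rho$-moderate,
and therefore so is $\kappa$.

We claim that the holomorphic map
$$
\Psi(t,g)=\exp\bigl(t\log\rho(g)\bigr)
$$
is controlled. Comparing the left-invariant metric on $N$ with the Euclidean
one, we get
$$
\|d\Psi(t,g)\|\le C\kappa(\rho(g))^{2q+1}\bigl(1+\|d\rho(g)\|\bigr)
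\qquad(0\le t\le1),
$$
and this bound is moderate. Now let $\omega_0\in\Omega$. Take $\ell$ from
Lemma~\ref{lemma:straight} and $\omega\in\Omega$ as in \eqref{words}. Since
$\Omega$ is regular, Lemma~\ref{lemma:paths} applies to $\omega|_N$. Together
with Lemma~\ref{lemma:straight}, it gives
$$
\omega_0\bigl(\exp(t\log x)\bigr)\le
C\bigl(\sigma(x)+I^N_\sigma(x)\bigr)^\ell\qquad(x\in N,\ 0\le t\le1),
$$
where $\sigma=(\kappa^{p+2}\omega^V)^V\le(\kappa^V)^{p+2}(\omega^V)^V$. The
function $\kappa^V$ is bounded by a polynomial in $\kappa$. By \eqref{words},
$(\omega^V)^V$ is bounded by the restriction of a moderate function. So
$\sigma$ is $\rho$-moderate, and by \eqref{transfer} so is $I^N_\sigma$.
Setting $x=\rho(g)$ proves the claim.

By Lemma~\ref{lemma:group}, the map
$$
\Theta(t,g)=\Psi(t,g)\,\rho(g)^{-1}\,\Phi(1-t,g)
$$
is controlled. It satisfies $\Theta(0,g)=e$ and $\Theta(1,g)=g$.
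\end{proof}

\section{Stable flatness of weighted completions}

\subsection{The first-order criterion}

\begin{theorem}
\label{thm:main}
Let $G$ be a simply connected complex Lie group with Lie algebra $\fg$, let
$\Omega$ be a weight system on $G$, and let $H=\A_\Omega(G)$. Suppose that
$U(\fg)\to H$ is injective or, more generally, that $\Ad$ is moderate. Then the
following are equivalent:
\begin{itemize}
\item[{\upshape(i)}] $H$ is stably flat over $U(\fg)$;
\item[{\upshape(ii)}] $\fg$ is solvable and derivations extend to $H$;
\item[{\upshape(iii)}] $\fg$ is solvable and $\Omega$ is stable under
integration;
\item[{\upshape(iv)}] $G$ has a contraction controlled with respect to
$\Omega^\flat$.
\end{itemize}
If $\Omega$ is countable, they are also equivalent to
\begin{itemize}
\item[{\upshape(v)}] $\fg$ is solvable and $H^1(\fg,H')=0$.
\end{itemize}
\end{theorem}
\begin{proof}
In view of Lemma~\ref{lemma:Ad}, $\Ad$ is moderate in both cases.
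Lemmas~\ref{lemma:solv} and~\ref{lemma:der} give
(i)$\Rightarrow$(ii)$\Rightarrow$(iii). If (iii) holds, then by
Lemma~\ref{lemma:reg} the system $\Omega^\flat$ satisfies the hypotheses of
Theorem~\ref{thm:contr}, and (iv) follows. Since $H=\A_{\Omega^\flat}(G)$,
Proposition~\ref{prop:Poinc} gives (iv)$\Rightarrow$(i). Finally,
(iii)$\Leftrightarrow$(v) is Lemma~\ref{lemma:H1}.
\end{proof}

\subsection{Submultiplicative weights}
In this subsection $\Omega$ is an increasing sequence
$\omega_1\le\omega_2\le\cdots$ of submultiplicative weights that forms a weight
system. The basic case is $H=\A_{\omega^\infty}(G)$. By
Proposition~\ref{prop:Hopf}, $H$ is the inverse limit of the Banach algebras
$H_{(n)}$ associated with the seminorms $\|\cdot\|_{\omega_n}$, and the
connecting maps have dense range. Our aim is to drop the hypothesis on $\Ad$.

Let $\chi\colon G\to\CC^\times$ be a holomorphic character with differential
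$\mu$. Denote by $H^\chi$ the space $H$ with the right $\fg$-action
$a\cdot X=a(\theta(X)-\mu(X))$. The complex $C_\bullet(\fg,H^\chi)$ is obtained
by applying $H\otimes_{U(\fg)}(\,\cdot\,)$ to the Koszul resolution of the
one-dimensional module $\CC_\chi$.

\begin{lemma}
\label{lemma:twist}
If $\chi$ is moderate, then $C_\bullet(\fg,H^\chi)\cong C_\bullet(\fg,H)$ in
$\LCS$. If $\Ad$ is moderate and $\chi$ is not, then $C_\bullet(\fg,H^\chi)$
splits.
\end{lemma}
\begin{proof}
If $\chi$ is moderate, then so is $\chi^{-1}$. By Lemma~\ref{lemma:univ}, the
rule $\delta_g\mapsto\chi(g)^{-1}\delta_g$ defines an automorphism of the
$\Ptens$-algebra $H$. It sends $\theta(X)$ to $\theta(X)-\mu(X)$, and the first
assertion follows.

Under the assumptions of the second assertion, fix $n$. The group $G$ acts on
the right on the Banach complex $C_\bullet(\fg,H_{(n)}^\chi)$ by the chain maps
$$
R_g(a\otimes\xi)=\chi(g)^{-1}a\delta_g\otimes\Ad(g^{-1})\xi.
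$$
By Cartan's formula, $R_{\exp X}=\exp(de_X+e_Xd)$, where
$e_X(a\otimes\xi)=a\otimes X\wedge\xi$. Since $G$ is connected, each $R_g$ is
homotopic to the identity. We also have $\|R_g\|\le u(g)/|\chi(g)|$ for a
moderate function $u$. As $\chi$ is not moderate, $\|R_g\|<1$ for some $g$.
Then $1-R_g$ is both invertible and homotopic to zero, so
$C_\bullet(\fg,H_{(n)}^\chi)$ is exact.

In these complexes the cycles are the boundaries, so the connecting maps have
dense range on the spaces of cycles as well. By the Mittag-Leffler theorem, the
inverse limit $C_\bullet(\fg,H^\chi)$ is exact. A bounded exact complex of
finitely generated free left $H$-modules has an $H$-linear contracting
homotopy. Such a homotopy is given by matrices over $H$, and hence is
continuous.
\end{proof}

\begin{theorem}
\label{thm:submult}
Let $G$ be a simply connected complex Lie group with Lie algebra $\fg$. Let
$\Omega$ be a weight system consisting of an increasing sequence of
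submultiplicative weights, let $H=\A_\Omega(G)$, and put
$\fa=\fg\cap\Ker\theta$. Then $H$ is stably flat over $U(\fg)$ if and only if
the following three conditions hold:
\begin{itemize}
\item[{\upshape(a)}] $\fg$ is solvable;
\item[{\upshape(b)}] $\Omega$ is stable under integration;
\item[{\upshape(c)}] for $q\ge1$, no moderate character of $G$ is a composition
factor of the $G$-module $H_q(\fa,\CC)$.
\end{itemize}
Under {\upshape(a)} and {\upshape(b)}, the dimension of
$\Tor_q^{U(\fg)}(H,\CC)$ is the number of moderate composition factors of
$H_q(\fa,\CC)$.
\end{theorem}
\begin{proof}
Conditions (a) and (b) are necessary by Lemmas~\ref{lemma:solv}
and~\ref{lemma:der}. Assume that they hold. Let $\bar G$ be the quotient of $G$
by the connected subgroup corresponding to the ideal $\fa$. It is simply
connected and has Lie algebra $\bar\fg=\fg/\fa$. The derivative of
$g\mapsto\delta_g\in H$ along $X\in\fa$ is $\delta_g\theta(X)=0$. Hence the
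weights $\omega_n^\flat$ and all moderate holomorphic maps descend to $\bar G$.
By Lemmas~\ref{lemma:univ} and~\ref{lemma:reg}, $H=\A_{\bar\Omega}(\bar G)$,
where $\bar\Omega$ is the resulting sequence of submultiplicative weights on
$\bar G$. Pulling functions back to $G$, we see that $\bar\Omega$ is stable
under integration. Since $\bar\fg$ embeds in $H$, the adjoint representation of
$\bar G$ is moderate. By Theorem~\ref{thm:main}, $H$ is stably flat over
$\bar U=U(\bar\fg)$.

The algebra $\bar U$ is Noetherian of finite global dimension. So the bounded
derived category of finitely generated $\bar U$-modules is equivalent to the
homotopy category of bounded complexes of finitely generated projective
modules. On the latter, $T=H\otimes_{\bar U}(\,\cdot\,)$ is a triangulated
functor with values in the homotopy category of complexes in $\LCS$. By
Lemma~\ref{lemma:twist} for $\bar G$, the complex $T\CC_\chi$ is homotopy
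equivalent to $\CC$ if $\chi$ is moderate, and to $0$ otherwise. By Lie's
theorem, a finite-dimensional $\bar U$-module $M$ is an iterated extension of
modules $\CC_\chi$. Hence the homology of $TM$ lies in degree $0$, and its
dimension is the number of moderate composition factors of $M$. If there are no
such factors, then $TM$ splits.

Now $Q=C_\bullet(\fg,\bar U)$ is a bounded complex of finitely generated free
left $\bar U$-modules, and $TQ=C_\bullet(\fg,H)$. The homology modules of $Q$
are
$$
H_q(Q)=\Tor_q^{U(\fg)}(\bar U,\CC)=H_q(\fa,\CC),
$$
with the action induced by the adjoint one. Applying $T$ to the truncation
triangles of $Q$, we get $H_q(TQ)\cong H_0(TH_q(\fa,\CC))$. This proves the
formula for $\Tor$ and the necessity of (c). If (c) holds, the same triangles
show that the canonical map $C_\bullet(\fg,H)\to C_\bullet(\bar\fg,H)$ is a
homotopy equivalence in $\LCS$. It commutes with the augmentations, and so
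\eqref{CE} splits.
\end{proof}

\begin{remark}
For solvable $\fg$ the map $U(\fg)\to\A(G)$ is a localization
\cite[Theorem 8.3]{P1}. By \cite[Proposition 3.5]{P1}, $H$ is then stably flat
over $U(\fg)$ if and only if it is stably flat over $\A(G)$. Thus, for an
asymptotically symmetric submultiplicative weight $\omega$ on a simply
connected solvable group, (b) and (c) are necessary and sufficient for
$\A(G)\to\A_{\omega^\infty}(G)$ to be a localization.
\end{remark}

\section{Envelopes defined by the growth of one-parameter groups}

Let $\Sigma$ be any subset of $\fg$. Let $\G$ be a set of nondecreasing
functions $[0,\infty)\to[1,\infty)$ that is closed under products and contains
$t\mapsto2+t$. We say that a homomorphism $\varphi$ from $U(\fg)$ to a Banach
algebra is {\em of type $(\Sigma,\G)$} if for each $X\in\Sigma$ there is
$\beta\in\G$ such that
$$
\|e^{it\varphi(X)}\|\le\beta(|t|)\qquad(t\in\R).
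$$
Denote by $\wh U(\fg;\Sigma,\G)$ the Hausdorff completion of $U(\fg)$ with
respect to the seminorms $\|\varphi(\cdot)\|$, where $\varphi$ is of type
$(\Sigma,\G)$.

\begin{lemma}
\label{lemma:submult}
If $\omega$ is a submultiplicative weight, then so is $\omega+I_\omega$.
\end{lemma}
\begin{proof}
If $|df|\le\omega$, then the differential of $f(g\,\cdot\,)$ is bounded by
$\omega(g)\omega$. Hence $I_\omega(gh)\le I_\omega(g)+\omega(g)I_\omega(h)$.
Add the inequality $\omega(gh)\le\omega(g)\omega(h)$ and use $\omega(h)\ge1$.
\end{proof}

\begin{theorem}
\label{thm:env}
Suppose that $\ad X$ has real spectrum for each $X\in\Sigma$. Then
$\wh U(\fg;\Sigma,\G)$ is stably flat over $U(\fg)$ if and only if $\fg$ is
solvable.
\end{theorem}
\begin{proof}
Let $G$ be the simply connected group of $\fg$. Let $\Omega$ consist of all
submultiplicative weights $\omega$ such that for each $X\in\Sigma$ there is
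$\beta\in\G$ with $\omega(\exp itX)\le\beta(|t|)$ for all real $t$. This set is
closed under products and under composition with $g\mapsto g^{-1}$, so it is a
weight system.

A homomorphism $\varphi$ of type $(\Sigma,\G)$ integrates to a holomorphic
homomorphism $\pi$ from $G$ to the invertible elements of the Banach algebra.
Then $\omega=\max\{1,\|\pi\|\}$ belongs to $\Omega$, and
$\|\varphi(a)\|\le\|\theta(a)\|_\omega$ by Lemma~\ref{lemma:univ}. Conversely,
let $\omega\in\Omega$. In the Banach algebra associated with
$\|\cdot\|_\omega$ we have $e^{it\theta(X)}=\delta_{\exp itX}$, and the norm of
this element is at most $\omega(\exp itX)$. So the map from $U(\fg)$ to this
algebra is of type $(\Sigma,\G)$. Therefore
$\wh U(\fg;\Sigma,\G)=\A_\Omega(G)$.

For $X\in\Sigma$ the norm $\|e^{it\ad X}\|$ grows at most polynomially, so
$\Ad$ is moderate. If $\omega(\exp itX)\le\beta(|t|)$ for all $t$, then
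integration along this one-parameter subgroup gives
$I_\omega(\exp itX)\le|t||X|\beta(|t|)$. By Lemma~\ref{lemma:submult},
$\omega+I_\omega\in\Omega$ for each $\omega\in\Omega$. Thus $\Omega$ is stable
under integration, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example}
For $\Sigma=\varnothing$ we get the Arens-Michael envelope $\wh U(\fg)$. In
this case Theorem~\ref{thm:env} is the theorem of Pirkovskii \cite{P2} and
Aristov \cite{Ar_solv}. If $\fg$ is solvable, $\Sigma=[\fg,\fg]$ and
$\G=\{(2+t)^n:n\ge1\}$, then $\varphi$ is of type $(\Sigma,\G)$ exactly when
$\varphi([\fg,\fg])$ consists of nilpotent elements. By \cite{Ar_PI}, this gives
the envelope with respect to Banach PI-algebras studied in \cite{Ar_func}.
\end{example}

Let now $\fg_0$ be a {\em triangular} real Lie algebra, i.e., a solvable
algebra in which all the operators $\ad X$ have real spectrum. Let $\fg$ be its
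complexification. Choose a basis $e_1,\ldots,e_m$ of $\fg_0$ such that
$e_{k+1},\ldots,e_m$ span $[\fg_0,\fg_0]$. Aristov \cite{Ar_smooth} proved that
the product of $U(\fg_0)$, written in ordered monomials, extends to
$$
C^\infty_{\fg_0}=C^\infty(\R^k)\Ptens\R[[e_{k+1},\ldots,e_m]].
$$
He also showed that this is a Fr\'echet-Arens-Michael algebra in which each
element $b$ has polynomial growth, i.e., each continuous seminorm of $e^{itb}$
grows at most polynomially in $t\in\R$.

\begin{corollary}
If $\fg_0$ is triangular, then $\wh U(\fg;\fg_0,\G)$ is stably flat over
$U(\fg)$ for every $\G$. In particular, the complexification of
$C^\infty_{\fg_0}$ is stably flat over $U(\fg)$.
\end{corollary}
\begin{proof}
The first assertion is a case of Theorem~\ref{thm:env}. For the second, take
$\G=\{(2+t)^n:n\ge1\}$. By the results just quoted, the topology of the
complexification of $C^\infty_{\fg_0}$ is defined by homomorphisms of type
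$(\fg_0,\G)$. Conversely, let $\varphi$ be of this type. Each $\varphi(e_j)$
has polynomial growth, and so has a $C^\infty(\R)$-functional calculus
\cite[Proposition 2.2]{Ar_smooth}. For $j>k$ the element $\varphi(e_j)$ is
quasinilpotent, because $\fg$ is solvable \cite[\S24]{BS}. It is therefore
nilpotent \cite[Proposition 2.4]{Ar_smooth}. Hence the multilinear map
$$
(F_1,\ldots,F_m)\mapsto F_1(\varphi(e_1))\cdots F_m(\varphi(e_m))
$$
is continuous on $C^\infty(\R)^k\times\CC[[z]]^{m-k}$. So $\varphi$ is
continuous for the topology of $C^\infty_{\fg_0}$, and the two completions
coincide.
\end{proof}

\begin{example}
Let $\fg_0$ be triangular. For $0<s<1$, the functions $(2+t)^ne^{kt^s}$ with
$n\ge1$ and $k\ge0$ give a stably flat envelope of Gevrey type. The set of all
nondecreasing $\beta\ge1$ with $\log\beta(t)=o(t)$ gives the stably flat
envelope with respect to the Banach representations in which $\fg_0$ acts by
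operators with real spectrum. The latter is a noncommutative analogue of the
algebra of real-analytic functions (cf.\ \cite{Ar_real}).
\end{example}

\section{Algebras of analytic functionals on linear groups}

As Aristov discovered for maximal weights \cite{Ar_func}, solvability ceases to
be necessary when $U(\fg)$ is replaced by $\A(G)$. Every connected linear
complex Lie group has the form $G=B\rtimes L$, where $B$ is simply connected
and solvable and $L$ is the complexification of a compact connected group $K$
\cite[Theorem 16.3.7]{HN}. Fix such a decomposition. Let $\fb$ be the Lie
algebra of $B$, and let $\lambda\colon G\to L$ be the projection. We write
$\dg$ and $\db$ for the global dimension and the bidimension.

\begin{theorem}
\label{thm:linear}
Let $\Omega$ be a weight system on $G=B\rtimes L$ such that $\Ad$ and the
functions $\omega\circ\lambda$, $\omega\in\Omega$, are moderate. Then
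$H=\A_\Omega(G)$ is stably flat over $\A(G)$ if and only if $\Omega$ is stable
under integration. In that case $\dg H=\db H=\dim B$.
\end{theorem}
\begin{proof}
The homomorphism $\lambda$ is controlled. By Lemma~\ref{lemma:group}, so is the
retraction $\nu\colon G\to B$, $\nu(g)=g\lambda(g)^{-1}$. Let $\Omega_B$ be the
restriction of $\Omega$ to $B$. This is a weight system for which the adjoint
representation of $B$ is moderate.

We first show that $\Omega$ is stable under integration if and only if
$\Omega_B$ is. If $f\in\cO(B)$ and $|df|\le\omega$, then $f\circ\nu$ extends
$f$ and $|d(f\circ\nu)|\le(\omega\circ\nu)\|d\nu\|$. This gives the ``only if''
part. Conversely, let $f\in\cO(G)$ with $|df|\le\omega$, and put
$f_0(g)=\int_Kf(gk)\,dk$. Both $|f-f_0|(g)$ and $|df_0|(g)$ are at most
$C\sup_{k\in K}\omega(gk)\le C\omega_1(g)$, where $C$ and $\omega_1\in\Omega$
do not depend on $f$. The holomorphic function $f_0$ is right $K$-invariant,
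hence right $L$-invariant, and so $f_0=f_0\circ\nu$. Therefore
$I^G_\omega\le C(\omega_1+I^B_{\omega_1}\circ\nu)$, which gives the ``if'' part.

The group $K$ acts on $C_\bullet(\fb,H)$ by the $H$-linear chain maps
$$
a\otimes\xi\mapsto a\delta_k\otimes\Ad(k^{-1})\xi.
$$
Their average is an idempotent chain map. Its image $P_\bullet(H)$ is a complex
of projective left $H$-$\Ptens$-modules, augmented by $\eps$. The same
construction applies to $\A(G)$. The idempotent for $H$ is induced by that for
$\A(G)$, so
\begin{equation}
\label{basechange}
P_\bullet(H)\cong H\ptens{\A(G)}P_\bullet(\A(G)).
\end{equation}

By Lemma~\ref{lemma:univ}, $\cL(P_q(H),E)$ is the space of moderate holomorphic
maps $\alpha\colon G\to\Hom(\bigwedge^q\fb,E)$ such that
$\alpha(gk)=\alpha(g)\circ\Ad(k)$ for all $k\in K$. By analytic continuation,
this identity holds for all $k\in L$. Restriction to $B$ is therefore a
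bijection from this space onto the space of $\Omega_B$-moderate holomorphic
$E$-valued $q$-forms on $B$. Its inverse is given by
$\alpha(g)=\alpha(\nu(g))\circ\Ad(\lambda(g))$. The bijection is natural in $E$
and commutes with the differentials and the augmentations. By \eqref{forms} and
the Yoneda lemma, we get an isomorphism of augmented complexes in $\LCS$,
\begin{equation}
\label{reduction}
P_\bullet(H)\cong C_\bullet\bigl(\fb,\A_{\Omega_B}(B)\bigr).
\end{equation}

By Theorem~\ref{thm:main}, the augmented complex on the right splits if and
only if $\Omega_B$ is stable under integration. This is so for the system of
all weights, and hence $P_\bullet(\A(G))$ is a projective resolution of $\CC$.
The first assertion now follows from \eqref{basechange}, \eqref{reduction} and
Proposition~\ref{prop:test}.

If $H$ is stably flat, then $P_\bullet(H)$ is a projective resolution of $\CC$
of length $n=\dim B$. Since $\Ad$ is moderate, $M=\bigwedge^n\fb$ is an
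$H$-$\Ptens$-module. The resolution gives
$\Ext^n_H(\CC,M)=H^n(\fb,M)^K$. By Poincar\'e duality,
$H^n(\fb,M)=\End M=\CC$, and $K$ acts on this space trivially. So $\CC$ has
projective dimension $n$. For a Hopf $\Ptens$-algebra with invertible antipode,
this dimension equals both $\dg H$ and $\db H$ \cite[Corollary 2.7]{P1}.
\end{proof}

\begin{corollary}
Let $G$ be any simply connected complex Lie group, and let $\Omega$ be a weight
system of submultiplicative weights for which $\Ad$ is moderate. Then
$\A_\Omega(G)$ is stably flat over $\A(G)$ if and only if $\Omega$ is stable
under integration. In particular, for arbitrary $\fg$ the algebras of
Theorem~\ref{thm:env} are stably flat over $\A(G)$, and their global dimension
is the dimension of the radical of $\fg$.
\end{corollary}
\begin{proof}
Take the Levi decomposition $G=B\rtimes L$, and give the Lie algebra $\fl$ of
$L$ a $K$-invariant Hermitian norm. Write $l\in L$ as $k\exp Y$ with $k\in K$
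and $Y\in i\operatorname{Lie}K$. Submultiplicativity gives
$\omega(l)\le Ce^{C|Y|}$. The operator $\ad Y$ on $\fl$ is Hermitian with
symmetric spectrum, so $\|\Ad_\fl(l)\|=e^{\|\ad Y\|}$. As $\ad$ is injective on
$\fl$, we get $\omega(l)\le C\|\Ad_\fl(l)\|^r$ for some $r$. Finally,
$\Ad_\fl(\lambda(g))$ is the operator induced by $\Ad(g)$ on $\fg/\fb$. Hence
$\omega\circ\lambda$ is moderate, and Theorem~\ref{thm:linear} applies.
\end{proof}

\begin{remark}
The weights of \cite{Ar_func} on a linear group are maximal among the
submultiplicative weights that grow at most polynomially on a given connected
subgroup of the nilpotent radical. If $\omega$ has this growth property, then
so do $\omega+I_\omega$, $\omega\circ\lambda$, $g\mapsto\omega(g^{-1})$ and
$\max\{1,\|\Ad\|\}$. For maximal $\omega$ all of them are thus moderate with
respect to $\{\omega^n\}$. So Theorem~\ref{thm:linear} contains the
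localization theorem of \cite{Ar_func} and the computation of $\dg$ and $\db$
in \cite{Ar_dim} for linear groups. Those papers also reduce arbitrary
connected groups to linear ones; we do not repeat that reduction.
\end{remark}

\section{Examples and open problems}

Our first example shows that stability under integration can fail even when
$H'$ contains all polynomials.

\begin{example}
Let $G=\CC$, $m_k=2^{4^k}$ and $n_k=m_k^2$ for $k\ge1$. The weight
$u(z)=1+|e^{2\pi iz}-1|$ is submultiplicative, and $u(z)\le e^{2\pi|z|}$. Hence
$$
\omega(z)=(1+|z|)\prod_{k\ge1}\bigl(u(z/n_k)\,u(-z/n_k)\bigr)^{m_k}
$$
is a symmetric submultiplicative weight with $1+|z|\le\omega(z)\le e^{C|z|}$.
For $H=\A_{\omega^\infty}(\CC)$ we thus have Hopf homomorphisms with dense
range
$$
\CC[x]\to\cO(\CC)\to H\to\CC[[x]].
$$
Both $\cO(\CC)$ and $\CC[[x]]$ are stably flat over $\CC[x]$, but $H$ is not.
Indeed, $n_j$ divides $n_k$ for $j\le k$, so that
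$$
\omega(n_k)\le(1+n_k)\exp\Bigl(4\pi n_k\sum_{j>k}m_j^{-1}\Bigr)\le Cn_k.
$$
On the other hand, $|2\sin(\pi z/n_k)|^{2m_k}\le\omega(z)$ for all $z\in\CC$,
whence
$$
I_\omega(n_k)\ge\int_0^{n_k}\bigl(2\sin(\pi t/n_k)\bigr)^{2m_k}dt
=n_k\binom{2m_k}{m_k}\ge2^{\sqrt{n_k}}.
$$
So $I_\omega$ is not moderate, and Lemma~\ref{lemma:der} applies.
\end{example}

The second example shows that neither the hypothesis on $\Ad$ in
Theorem~\ref{thm:main} nor condition (c) in Theorem~\ref{thm:submult} can be
omitted.

\begin{example}
Let $\fg$ have basis $Z,X,Y$ with $[Z,X]=X$, $[Z,Y]=cY$ and $[X,Y]=0$, where
$c\ne0$. Let $z\colon G\to\CC$ be the homomorphism whose differential sends $Z$
to $1$, and put $\omega=1+|z|$. By Liouville's theorem, the holomorphic
functions moderate for $\{\omega^n\}$ are the polynomials in $z$. So
$H=\CC[[Z]]$ and $\fa=\CC X+\CC Y$. If $|df|\le\omega^n$, then $Xf$, $Yf$ and
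$Zf$ are polynomials in $z$. The commutation relations give $(Xf)'=Xf$ and
$(Yf)'=c\,Yf$, which forces $Xf=Yf=0$. Thus $f$ depends only on $z$, and
$I_{\omega^n}\le C\omega^{n+1}$. Conditions (a) and (b) therefore hold. The
characters occurring in $H_q(\fa,\CC)$, $q\ge1$, are $e^z$, $e^{cz}$ and
$e^{(1+c)z}$. By Theorem~\ref{thm:submult}, $H$ is stably flat over $U(\fg)$
exactly when $c\ne-1$.
\end{example}

Two questions are left open.

\medskip\noindent
{\bfseries Problem 1.}
Let $\fg$ be solvable, and let $H$ be an arbitrary Hopf $\Ptens$-algebra
containing $U(\fg)$ as a dense Hopf subalgebra. If derivations extend to $H$,
must $H$ be stably flat over $U(\fg)$?

\medskip
Our proof needs $H'$ to be defined by growth conditions on the whole of $G$. It
does not cover, for instance, the hyperenveloping algebra, which is stably flat
for every $\fg$ by \cite[Theorem 8.6]{P1}.

\medskip\noindent
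{\bfseries Problem 2.}
Can the assumption on $\omega\circ\lambda$ be removed from
Theorem~\ref{thm:linear}?

\end{document}
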